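\documentclass[11pt]{article}
\usepackage[paper=letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\lm}{\ell_{\min}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}

\title{\Large How long is the shortest wormhole in JT gravity?\\
\large -- Correlation function and ERB length at all genus --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the JT gravity correlation function defined by the shortest geodesic between two boundary points. We prove that the condition of being shortest can be replaced by a finite alternating sum over systems of disjoint geodesics. This gives an exact formula for the correlator at every genus in terms of spectral density correlators. At any fixed energy, each genus grows at most linearly in the time $T$, so only the genus-one ramp survives the $\tau$-scaling limit. The shortest geodesic and the sum over all geodesics therefore agree in this limit at every order of the genus expansion.

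They do not agree on the length of the Einstein-Rosen bridge (ERB). In the low-energy regime, where the surfaces are thin strips, we obtain the late-time distribution of the shortest length at all genus. Its mean is $\sqrt{2E}\,T\,(1-\frac19\tau^2-\frac{38}{2025}\tau^4-\cdots)$, where $\tau=T/T_H$. Every correction is negative, and the series has a nonzero radius of convergence. Already at genus one the distribution differs from the one given by the no-shortcut condition.
\end{abstract}

\tableofcontents

\section{Introduction}

A black hole with finite entropy cannot forget a perturbation completely, so its two-point function must eventually stop decaying \cite{Malda}. In Jackiw-Teitelboim (JT) gravity the first sign of this comes from the disk with one handle \cite{Saad}. The ERB can shorten by emitting a baby universe, and the correlator acquires a ramp.

On a surface with handles, infinitely many geodesics join the two operators. Sato \cite{Sato1} compared three approaches to the correlator: summing over the geodesics \cite{Saad,IMS}, keeping only the shortest one, and using the universal spectral correlator of random matrices. He found that all three give the same ramp, and that one handle adds a term $T^3$ to the ERB length. The shortest geodesic has the advantage that its moments need no subtraction. It was, however, treated only at genus one and at large energy, using the strip approximation and the ``no-shortcut'' condition of Stanford and Yang \cite{SY}. Higher genus was left open.

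The no-shortcut condition has been extended to certain higher-genus strip geometries \cite{Zolfi}, and selected genus-two contributions to the correlator were recently evaluated in \cite{Sato2}. These are partial results. Moreover, as noted in \cite{SY}, the no-shortcut geodesic is not always the shortest. All-genus results are available for other notions of length, based on the sum over geodesics or on the overlaps of length states \cite{IMS,BCN,ILLMM,Miyaji}. The min-cut prescription \cite{PW}, studied recently in \cite{SY2,Ou}, is also a different quantity, since it minimizes the total length of a separating slice, baby universes included. To our knowledge, the complete contribution of the shortest geodesic has not been computed at any genus $g\geq1$.

In this paper we obtain three results on the shortest length $\lm$.
\begin{enumerate}
\item An exact formula, (\ref{main}), for its distribution at every genus. It involves no strip, large-energy or late-time approximation.
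\item The late-time form of the correlator at every genus, for every energy $E>0$ and dimension $\Delta>0$, given in (\ref{linear}) and (\ref{AB}). It extends the agreement on the ramp found in \cite{Sato1} to all genus.
\item The distribution of $\lm$ on the scale $\lm\sim T$ at every genus, given in (\ref{fg}), and the resulting ERB length (\ref{mean}).
\end{enumerate}
The first two results hold in the full JT theory. The third is derived in its low-energy (Airy) limit. All three concern the genus expansion at fixed energy, so we do not derive the plateau.

Section 2 collects the rules of JT gravity that we use. Section 3 derives the exact formula, and Section 4 its late-time behavior. Section 5 treats the ERB length, and Section 6 discusses what remains open. The Appendix derives a limit needed in Section 5.

\section{Review of JT gravity}

\subsection{Genus expansion of the spectral correlators}

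We write $k=\sqrt{2E}$. The connected correlators of the density of states are \cite{SSS}
\begin{align}
\langle\rho(E_1)\cdots\rho(E_n)\rangle_{\rm conn}=\sum_{g\ge0}e^{(2-2g-n)S_0}\rho_{g,n}(E_1,\dots,E_n).
\end{align}
Here $\rho_{0,1}=\hat\rho_0(E)=\sinh(2\pi k)/2\pi^2$, and in all other cases
\begin{align}
\rho_{g,n}=\int_0^\infty\prod_{i=1}^n b_i\,db_i\,\frac{\cos k_ib_i}{\pi k_i}\;V_{g,n}(b_1,\dots,b_n).\label{rhogn}
\end{align}
These are distributions, so the energy integrals against a test function are done first. The Weil-Petersson volumes $V_{g,n}$ are even polynomials \cite{Mirz}, except for $V_{0,2}=\delta(b_1-b_2)/b_1$. For $E_{1,2}=E\pm\omega/2$ the latter gives
\begin{align}
\rho_{0,2}=-\frac{1}{2\pi^2\omega^2}\Big(1-\frac{\omega^2}{4E^2}\Big)^{-1/2},\label{cyl}
\end{align}
with the pole understood as a Hadamard finite part. We will use
\begin{align}
T_H=2\pi e^{S_0}\hat\rho_0(E),\qquad \tau=T/T_H,\qquad \ell_T=kT,\qquad \ell_H=kT_H .
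\end{align}
The $\tau$-scaling limit is $T,S_0\to\infty$ at fixed $\tau$.

\subsection{Cutting along geodesics}\label{rule}

Two points $x_L,x_R$ divide the asymptotic boundary into segments of lengths $\beta_1,\beta_2$. We call a simple geodesic from $x_L$ to $x_R$ an \emph{arc}, and a set of pairwise disjoint arcs a \emph{system}. The wavefunction of an arc of renormalized length $\ell$ is
\begin{align}
\psi_E(\ell)=2^{3/2}K_{2ik}(4e^{-\ell/2}),\qquad
\int_{-\infty}^\infty d\ell\,\psi_E(\ell)\psi_{E'}(\ell)=\frac{\delta(E-E')}{\hat\rho_0(E)} .
\end{align}

Our input from JT gravity is the standard cutting rule. See \cite{Saad,IMS} for one geodesic and \cite{Yang,Blom,JKMS,ILLMM} for several. Insert $\prod_{\gamma\in\sigma}f(\ell_\gamma)$ in the genus-$g$ path integral, and sum over all systems $\sigma$ in one orbit of the mapping class group. The result is $e^{(1-2g)S_0}$ times the following amplitude of the surface cut along $\sigma$.
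\begin{itemize}
\item Each boundary circle of the cut surface carries one energy, which is integrated over.
\item Each component of genus $h$ with $n$ circles gives $\rho_{h,n}$.
\item Each asymptotic segment gives $e^{-\beta_iE}$, where $E$ is the energy of its circle.
\item Each arc gives $\int d\ell\,f(\ell)\psi_E(\ell)\psi_{E'}(\ell)$, where $E,E'$ are the energies on its two sides.
\end{itemize}

Let $F(r)$ and $G$ be the path integrals with the insertions $\theta(\lm<r)$ and $e^{-\Delta\lm}$. They are related by
\begin{align}
G=\Delta\int_{-\infty}^\infty dr\,e^{-\Delta r}F(r),\qquad \Delta>0.\label{GF}
\end{align}
We denote the coefficients of $e^{(1-2g)S_0}$ by $F_g$ and $G_g$.

The two-sided correlator has $\beta_{1,2}=\beta/2\pm iT$. To fix the energy, we write $G=\int dE_1dE_2\,e^{-\beta_1E_1-\beta_2E_2}\,\widetilde G(E_1,E_2)$ and set
\begin{align}
G(E,T)=\int d\omega\,\eta(\omega)\,e^{-i\omega T}\,\widetilde G\big(E+\tfrac\omega2,E-\tfrac\omega2\big),\label{fixedE}
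\end{align}
and similarly for $F$. The smooth window $\eta$ equals $1$ near $\omega=0$ and has compact support in $|\omega|<2E$. It averages $T$ over an interval that does not grow with $T$.

\section{Two-point correlation function}

\subsection{An identity for the shortest geodesic}

The region of moduli space in which a given arc is the shortest is complicated. We avoid describing it by means of the following identity. \emph{On every surface and for every $r$,}
\begin{align}
\theta(\lm<r)=\sum_{\sigma\neq\emptyset}(-1)^{|\sigma|-1}\prod_{\gamma\in\sigma}\theta(\ell_\gamma<r),\label{identity}
\end{align}
\emph{where the sum runs over systems of disjoint arcs.}

Ordinary inclusion-exclusion would also include sets of crossing arcs, to which the cutting rule does not apply. The content of (\ref{identity}) is that these can be dropped. The proof uses the surgery with which Hatcher showed that arc complexes are contractible \cite{Hatcher}, together with the observation that surgery along the shortest arc decreases length. Integrating a geodesic identity over moduli space is the strategy of Mirzakhani \cite{Mirz}. A different inclusion-exclusion formula, for short closed geodesics, appears in \cite{AM}.

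All arcs lie in the region bounded by the two arcs homotopic to the asymptotic segments. This region is a hyperbolic surface with ideal vertices $x_L,x_R$, and its universal cover is a convex subset of the hyperbolic plane. We use the following standard facts. Only finitely many arcs are shorter than $r$, and two distinct arcs cross finitely often. A path from $x_L$ to $x_R$ is homotopic to a unique geodesic, which is simple if the path is simple, and strictly shorter if the path has a corner.

If $\lm\geq r$, both sides of (\ref{identity}) vanish. Otherwise fix a shortest path $\gamma_*$ from $x_L$ to $x_R$. It is an arc, since any loop in it could be removed. Consider all systems of arcs shorter than $r$, \emph{including} the empty one. We must show that $\sum(-1)^{|\sigma|}=0$. To do so we pair each system with another that has one arc more or one arc fewer.

If no arc of $\sigma$ crosses $\gamma_*$, we add $\gamma_*$ to $\sigma$, or remove it if it is already there.

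Otherwise, follow $\gamma_*$ from $x_L$ to the first point $q$ where it is crossed by an arc $\alpha\in\sigma$, and call this initial segment $J$. The path that follows $J$ to $q$ and then $\alpha$ to $x_R$ is simple and has a corner. Let $\alpha'$ be the arc homotopic to it. Since $\gamma_*$ is shortest, $J$ is no longer than the part of $\alpha$ from $x_L$ to $q$. Hence
\begin{align}
\ell_{\alpha'}<\ell_\alpha<r .\label{shorter}
\end{align}

We claim that $\alpha'$ crosses neither $\sigma$ nor $J$. In the universal cover there is a triangle whose sides are a lift $\tilde J$, part of a lift $\tilde\alpha$, and a lift $\tilde\alpha'$. No chord through its interior can have both ends on $\tilde\alpha'$, even if ideal endpoints are allowed.
\begin{itemize}
\item[(a)] No lift of an arc of $\sigma$ enters the triangle. Such a lift would differ from $\tilde\alpha$, so it would be disjoint from $\tilde\alpha$. By the choice of $q$ it would also be disjoint from $\tilde J$. It would therefore give a chord with both ends on $\tilde\alpha'$.
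\item[(b)] No lift of $J$ enters the triangle. Its finite endpoint lies on a lift of $\alpha$, and so is not in the interior, by (a). It is disjoint from $\tilde J$, because $\gamma_*$ is simple. It is disjoint from $\tilde\alpha$, because $J$ meets $\alpha$ only at $q$ and $\tilde\alpha$ contains only one lift of $q$. It would again give a chord with both ends on $\tilde\alpha'$.
\end{itemize}
Thus $\alpha'$ crosses neither $\sigma$ nor $J\setminus\{q\}$. It also avoids $q$, because it differs from $\alpha$ by (\ref{shorter}) and does not cross it.

Now add $\alpha'$ to $\sigma$, or remove it if it is already there. The result is a system of arcs shorter than $r$ with the same $q$ and $\alpha$, and hence the same $\alpha'$. Repeating the operation returns $\sigma$. This completes the pairing and proves (\ref{identity}).

\subsection{The all-genus formula}

We next list the mapping class group orbits of systems with $p$ arcs. Number the arcs $1,\dots,p$ in the order in which they leave $x_L$, starting from the segment $\beta_1$. They arrive at $x_R$ in some order $\nu(1),\dots,\nu(p)$, again counted from $\beta_1$. This defines a permutation $\nu\in S_p$.

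The arcs divide a neighborhood of $x_L$ into wedges $0,\dots,p$, with arc $i$ lying between wedges $i-1$ and $i$. Set $\nu(0)=0$ and $\nu(p+1)=p+1$. Following the boundary of the cut surface to $x_R$ and back permutes the wedges by
\begin{align}
\nu(j)\ \longmapsto\ \nu(j+1)-1,\qquad j=0,\dots,p .\label{wedge}
\end{align}
The boundary circles are the cycles of this permutation. We write $[i]$ for the circle containing wedge $i$. The circles $[0]$ and $[p]$, which may coincide, contain the asymptotic segments. We call them \emph{outer} and the rest \emph{inner}. An inner circle with $j$ wedges has $2j$ geodesic sides, and for $j=1$ we call it a \emph{bigon}.

An orbit is specified by $\nu$, by the grouping of the circles into components, and by the genus of each component. The only restriction is that a bigon cannot bound a disk, since its two arcs would then be homotopic. The sum over groupings and genera builds the full correlator of the densities, and the restriction subtracts the disk term for each bigon. Define
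\begin{align}
\cK_r(E,E')=\int_{-\infty}^r d\ell\,\psi_E(\ell)\psi_{E'}(\ell),\qquad
\rho_c=\begin{cases}\rho-e^{S_0}\hat\rho_0&\text{if $c$ is a bigon},\\ \rho&\text{otherwise}.\end{cases}
\end{align}
Applying the cutting rule to (\ref{identity}), we obtain our first result:
\begin{align}
\boxed{F(r)=\sum_{p\geq1}(-1)^{p-1}e^{-pS_0}\sum_{\nu\in S_p}\int\prod_c dE_c\,\Big\langle\prod_c\rho_c(E_c)\Big\rangle\,
e^{-\beta_1E_{[0]}-\beta_2E_{[p]}}\prod_{i=1}^p\cK_r(E_{[i-1]},E_{[i]}).}\label{main}
\end{align}
The correlator follows from (\ref{GF}). At genus $g$ the sum is finite, because a system can be completed to an ideal triangulation, which has $6g+1$ edges. The convergence of each integral is shown in Section \ref{anyg}.

The term $p=1$ is exactly the sum over geodesics of \cite{Saad,IMS}. The terms with $\nu={\rm id}$ also have a simple meaning. Their sum over $p$ is the geometric series for the inverse of the Gram matrix $e^{-S_0}\int dE\,\rho(E)\psi_E(\ell)\psi_E(\ell')$, restricted to $\ell,\ell'<r$. As a formal series, it therefore computes the projector onto the span of the length states with $\ell<r$, which is the object underlying Gram-Schmidt definitions of length \cite{Miyaji}. The shortest geodesic differs from this by the terms with $\nu\neq{\rm id}$.

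\section{Calculation of the correlation function}

\subsection{Arbitrary genus}\label{anyg}

We show that, \emph{for every $g$, $E>0$ and $\Delta>0$,}
\begin{align}
\boxed{G_g(E,T)=A_g(E,\Delta)\,T+B_g(E,\Delta)+O(T^{-\infty}),}\label{linear}
\end{align}
where the error decays faster than any power of $T$.

In $K_{2ik}(x)=\frac12\int dt\,e^{-x\cosh t+2ikt}$, shift the contour by $\frac{3\pi i}{8}\,{\rm sgn}\,k$. For some $c>0$ and all $j$, this gives
\begin{align}
|\partial_k^j\psi_E(\ell)|\leq C_j\,e^{-3\pi|k|/4}\,(1+|\ell|)^{j+1}\exp(-c\,e^{-\ell/2}).\label{bound}
\end{align}
Take one orbit in (\ref{main}). An inner circle that bounds a disk has at least four sides. They supply a factor $e^{-3\pi k}$, which overcomes $\hat\rho_0\sim e^{2\pi k}$. After these energies are integrated out, the product of the $\cK_r$ is an even Schwartz function of the remaining momenta. Each of its seminorms is bounded by a power of $1+|r|$ times $\exp(-c\,e^{-r/2})$. The $r$ integral in (\ref{GF}) therefore converges, and commutes with the steps below.

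For any other inner circle, the cosine in (\ref{rhogn}) turns this Schwartz function into a rapidly decaying function of $b$, so the $b$ integral converges.

It remains to examine the dependence on the outer energies. An outer circle on a component other than a cylinder gives either $\hat\rho_0$ or powers of $1/k$, since $\int_0^\infty db\,b^{2j+1}\cos kb\propto k^{-2j-2}$ for $k>0$. An outer circle joined by a cylinder to an inner circle gives the cosine transform of a rapidly decaying function. All of these are smooth at positive energy. Hence the contribution to $\widetilde G(E_1,E_2)$ is smooth for $E_1,E_2>0$, except in two cases:
\begin{itemize}
\item[(i)] $[0]=[p]$. The contribution is $\delta(\omega)$ times a smooth function.
\item[(ii)] $[0]$ and $[p]$ are the two ends of a cylinder. The contribution is (\ref{cyl}) times a smooth function.
\end{itemize}
In (\ref{fixedE}), smooth terms give $O(T^{-\infty})$, and case (i) gives a constant. For case (ii) we use
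\begin{align}
\int\frac{d\omega}{\omega^2}\,\eta(\omega)h(\omega)\,e^{-i\omega T}=-\pi T\,h(0)-i\pi h'(0)+O(T^{-\infty}).\label{fp}
\end{align}
This proves (\ref{linear}). The same statement holds for $F_g(r)$ at fixed $r$.

\subsection{The $g=1$ contribution}

At genus one the cut surface has Euler characteristic $p-1$.

In case (ii), the cylinder contributes zero to this number, and there are at most $p-1$ inner circles. Every inner wedge must then be a bigon bounding a disk, which is forbidden. So $p=1$, and the function $h$ in (\ref{fp}) is even.

In case (i), a simple path joins the two asymptotic segments without meeting the system. Cutting the original surface along this path leaves an annulus, with $x_L$ and $x_R$ on different boundaries. Arcs in the annulus are labeled by a winding number, and two of them are disjoint only if their winding numbers are adjacent. So $p\leq2$. By (\ref{wedge}), $[0]=[p]$ then requires $\nu=(2,1)$, and the cut surface is a disk.

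These two orbits give
\begin{align}
F_1(r;E,T)=\frac{T}{2\pi}\,\cK_r(E,E)-\hat\rho_0(E)\,\cK_r(E,E)^2+O(T^{-\infty}).\label{F1}
\end{align}
Using (\ref{GF}) and the Mellin transform of a product of two Bessel functions, we find
\begin{align}
A_1=\frac{\Gamma(\Delta)^2\,|\Gamma(\Delta+2ik)|^2}{\pi\,2^{2\Delta}\,\Gamma(2\Delta)},\qquad
B_1=-\hat\rho_0(E)\,\Delta\int_{-\infty}^\infty dr\,e^{-\Delta r}\,\cK_r(E,E)^2<0 .\label{AB}
\end{align}

\subsection{Behavior at late times}

In the $\tau$-scaling limit, (\ref{linear}) implies
\begin{align}
e^{(1-2g)S_0}\,G_g(E,T)\ \longrightarrow\ \delta_{g,1}\;2\pi\hat\rho_0(E)\,A_1\,\tau .\label{ramp}
\end{align}
The sum over geodesics is the term $p=1$, which equals $\delta_{g,1}A_1T+O(T^{-\infty})$ at genus $g$. It therefore has the same limit. The sine kernel gives $2\pi\hat\rho_0A_1\min(\tau,1)$. The three approaches of \cite{Sato1} thus give the same ramp for every $E$ and $\Delta$, and no higher genus changes it.

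Before the limit is taken, the first two approaches differ at genus one by the constant $B_1$. Their difference is thus smaller than the ramp by a factor $1/T$, and not exponentially small as was expected in \cite{Sato1}. It comes from surfaces on which two disjoint arcs through the handle are both short.

\section{The length of the ERB at late times}

The mean of $\lm$ is controlled by $r\sim T$, where the estimates of Section 4 are not uniform. We treat this regime at low energy.

\subsection{The strip model}

For $E\ll1$ we have $\hat\rho_0=k/\pi$ and $\psi_E(\ell)=\sqrt2\,\sin(k\ell)/k$ with $\ell>0$. The surfaces degenerate to metric ribbon graphs with Kontsevich's measure \cite{Kont,SSYY}. We take the following description of this limit as the definition of the strip model.

The region between the two boundary-parallel arcs is a trivalent ribbon graph $\Gamma$ of genus $g$, with one face and two leaves $x_L,x_R$. It has $4g$ vertices and $6g+1$ edges of lengths $x_e$. Its weight is $e^{S_0}\hbar^{2g}\prod_e dx_e$, where $\hbar=2e^{-S_0}$. The leaves divide the face into parts of lengths $\ell_1$ and $\ell_2$, and $\lm$ is the distance between the leaves in $\Gamma$. The two half-disks supply the factor
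\begin{align}
\hat\rho_0(E_1)\psi_{E_1}(\ell_1)\,\hat\rho_0(E_2)\psi_{E_2}(\ell_2)=\frac{2}{\pi^2}\sin k_1\ell_1\,\sin k_2\ell_2 .\label{sines}
\end{align}
All amplitudes are therefore boundary values of
\begin{align}
W_g(z_1,z_2;r)=\sum_\Gamma\int\prod_e dx_e\;e^{-z_1\ell_1-z_2\ell_2}\,\theta(\lm>r),\qquad
\widehat W_g=\int_0^\infty dr\,e^{-\Delta r}\,W_g .
\end{align}

\subsection{Evolution in the geodesic distance}

Geodesic distance can be treated as the time of stochastic quantization. This idea comes from noncritical string field theory \cite{IK,JR}, and we derive here the version that we need.

Let $M$ be a matrix of size $n+m$. Set $z_a=z_1$ for the first $n$ indices and $z_a=z_2$ for the others. Let $\langle\cdot\rangle$ be the formal expectation with propagator $\langle M_{ab}M_{cd}\rangle=\hbar\,\delta_{ad}\delta_{bc}/(z_a+z_b)$ and vertex $\tr M^3/3\hbar$. Writing each propagator as $\hbar\int_0^\infty dx\,e^{-(z_a+z_b)x}$ turns its Feynman diagrams into metric ribbon graphs. Define
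\begin{align}
\cL=\sum_{a,b}\Big[(M^2)_{ab}-(z_a+z_b)M_{ab}+\hbar\frac{\partial}{\partial M_{ba}}\Big]\frac{\partial}{\partial M_{ab}} .\label{L}
\end{align}
Then, for fixed indices $i\leq n<j$,
\begin{align}
\sum_{g\geq0}\hbar^{2g+1}\,W_g(r)=\big\langle M_{ji}\;e^{r\cL}M_{ij}\big\rangle\Big|_{n=m=0}.\label{flow}
\end{align}
Each order in $\hbar$ is a polynomial in $n$ and $m$, and setting $n=m=0$ removes the graphs with additional faces.

To prove (\ref{flow}), take a monomial $f$ in the entries of $M$. Let $U_r(f)$ be the part of $\langle M_{ji}f\rangle$ in which the leaf $M_{ji}$ is farther than $r$ from all leaves of $f$. In $U_{r+dr}(f)$, retract every leaf of $f$ by $dr$. To first order in $dr$ there are three effects.
\begin{itemize}
\item Each leaf $M_{ab}$ leaves behind a factor $1-(z_a+z_b)dr$.
\item A leaf may reach a vertex and split into two leaves. This has weight $dr$ and replaces $M_{ab}$ by $(M^2)_{ab}$.
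\item Two leaves joined by an edge shorter than $2dr$ disappear. This has weight $2\hbar\,dr$.
\end{itemize}
These are the three terms of (\ref{L}). Hence $\partial_rU_r(f)=U_r(\cL f)$, so $U_r(f)=U_0(e^{r\cL}f)$, which gives (\ref{flow}). The same argument without the distance condition gives $\langle\cL f\rangle=0$.

We now pass to late times. Put
\begin{align}
s=z_1+z_2,\qquad z=\frac{z_1-z_2}{2},\qquad D=\frac{\hbar}{4z^2}.
\end{align}
The operator $\cL$ is triangular on monomials. So $\widehat W_g$ is a rational function, homogeneous of degree $-6g-2$. Its denominators are propagators and factors $\Delta+az_1+bz_2$, with integers $a,b\geq0$ that are not both zero.

Expand (\ref{sines}) into exponentials, take $\Delta=O(1/T)$, and choose the window $\eta$ sufficiently narrow for the given genus. The only poles near the support of $\eta$ are then those at $s=0$ and $\Delta+as=0$. They occur in the term with $z_1=-ik_1+0$, $z_2=ik_2+0$ and in its conjugate. For $T>0$ the contour closes on the poles of the first term only. In that term
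\begin{align}
e^{-i\omega T}\simeq e^{s\ell_T},\qquad z\simeq-ik,\qquad D^2\simeq(2k^2e^{S_0})^{-2}=\ell_H^{-2}.
\end{align}
We normalize by the disk density $e^{S_0}k/\pi$. The leading late-time behavior is then the inverse Laplace transform, from $s$ to $\ell_T$, of the most singular homogeneous part of $\hbar^{2g}\widehat W_g$ at $s=\Delta=0$. By homogeneity, this part is obtained by sending $z\to\infty$ at fixed $s$, $\Delta$ and $D$.

\subsection{The distribution at all genus}

The limit is expressed through an operator acting on two rectangular matrices, $Y$ of size $n\times m$ and $Z$ of size $m\times n$. With repeated indices summed, it is
\begin{align}
\cJ=Z_{j'i'}\Big(Y_{ij'}+\frac{\partial}{\partial Z_{j'i}}\Big)\Big(Y_{i'j}+\frac{\partial}{\partial Z_{ji'}}\Big)\frac{\partial}{\partial Y_{ij}}=\cJ_++\cJ_0+\cJ_- .\label{J}
\end{align}
It acts on the words $(YZ)^aY\prod_l\tr(YZ)^{b_l}$, and every empty index loop is set to zero. The \emph{level} of a word is its number of $Z$'s. The parts $\cJ_+,\cJ_0,\cJ_-$ change the level by $+1,0,-1$, and their matrix elements are nonnegative integers.

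Let $w=(w_1,\dots,w_{2g-1})$ be a sequence of positive integers with $w_1=w_{2g-1}=1$ and $|w_{l+1}-w_l|\leq1$. Apply to $YZY$ the successive parts of $\cJ$ that follow these levels, and let $c(w)$ be the coefficient of $YZY$ in the result. In the Appendix we show that, for $g\geq1$,
\begin{align}
\lim_{z\to\infty}\hbar^{2g}\,\widehat W_g=-\frac{2^{2g-1}D^{2g}}{s^2(\Delta+s)}\sum_w c(w)\prod_{l=1}^{2g-1}\frac{1}{\Delta+(2w_l+1)s}.\label{limit}
\end{align}
The total weight of genus $g$ is independent of $T$. So, at leading order, the weights of $\lm<r$ and $\lm>r$ are opposite. Inverting both Laplace transforms, we find that the normalized weight of $\lm<r$ is $\theta(r-\ell_T)+\sum_{g\geq1}f_g(r)$, where
\begin{align}
\boxed{f_g(r)=\frac{2^{2g-1}}{\ell_H^{2g}}\sum_w c(w)\int_{t_l\geq0,\ \sum t_l\leq r}d^{2g-1}t\;\Big(\ell_T-r-2\sum_l w_lt_l\Big)_+}\label{fg}
\end{align}
and $(x)_+=\max(x,0)$.

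The precise meaning of (\ref{fg}) is the following. Fix $g$, $E$, a number $\delta\geq0$ and an integer $j\geq0$. As $T\to\infty$, the genus-$g$ term of $\langle\lm^j\,e^{-\delta\lm/\ell_T}\rangle$ equals the value computed from $f_g$, up to $o(T^{2g+j})$.

\subsection{The expectation value of the length}

At genus one the only sequence is $w=(1)$, with $c=1$. Thus
\begin{align}
f_1(r)=\frac{(\ell_T-r)_+^2-(\ell_T-3r)_+^2}{2\ell_H^2},\qquad
f_1'(r)=\frac{3(\ell_T-3r)_+-(\ell_T-r)_+}{\ell_H^2}.\label{f1}
\end{align}
This can be checked against Section 4, whose derivation is independent. For large $r$ and any $E$, we have $\cK_r(E,E)\simeq r/(\pi k\hat\rho_0)$. So $e^{-2S_0}F_1/\hat\rho_0$ in (\ref{F1}) becomes $(2r\ell_T-4r^2)/\ell_H^2$, which is exactly $f_1(r)$ for $r<\ell_T/3$.

The no-shortcut condition gives instead the density $2(\ell_T-r)/\ell_H^2$ for $r<\ell_T$, together with a compensating negative weight taken from the disk \cite{SY,Sato1}. The two densities agree at $r=0$, which explains why that condition reproduces the ramp. They differ on the scale $r\sim\ell_T$. In particular, $f_1'$ is negative for $\ell_T/4<r<\ell_T$, where the disk contributes nothing. After continuation to real time, the distribution of $\lm$ is therefore a signed one.

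For genus two we need four matrix elements of (\ref{J}):
\begin{align}
\cJ_0\,YZY&=2\,Y\tr(YZ), & \cJ_0\,Y\tr(YZ)&=2\,YZY,\nonumber\\
\cJ_+\,YZY&=2\,(YZ)^2Y, & \cJ_-\,(YZ)^2Y&=3\,YZY .\label{elements}
\end{align}
They give $c(1,1,1)=4$ and $c(1,2,1)=6$, which determine $f_2$ completely.

The mean length is the inverse Laplace transform of $\sum_g\hbar^{2g}\widehat W_g$ at $\Delta=0$. From (\ref{limit}),
\begin{align}
\langle\lm\rangle=\ell_T\Big(1-\sum_{g\geq1}\mu_g\,\tau^{2g}\Big),\qquad
\mu_g=\frac{2^{2g-1}}{(2g+1)!}\sum_w\frac{c(w)}{\prod_l(2w_l+1)} .
\end{align}
Here $\mu_1=\frac26\cdot\frac13$ and $\mu_2=\frac{8}{120}\big(\frac4{27}+\frac6{45}\big)$, so that
\begin{align}
\boxed{\langle\lm\rangle=\ell_H\Big(\tau-\frac{\tau^3}{9}-\frac{38\,\tau^5}{2025}-\cdots\Big).}\label{mean}
\end{align}
All $c(w)$ are nonnegative, and $c(1,\dots,1)=4^{g-1}$ by (\ref{elements}). Hence $\mu_g>0$: \emph{every genus shortens the bridge}.

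For comparison, the regularized sum over geodesics gives $\ell_H(\tau-\tau^2+\tau^3/3)$ for $\tau<1$, and its cubic term is the genus-one contribution \cite{IMS,Sato1}. The shortest geodesic has the same power $T^3$ at genus one, but with the coefficient $-1/9$ in place of $+1/3$.

Finally, we show that the series converges. A word of level $v$ contains $v+1$ factors of $Y$ and $v$ factors of $Z$. So $\cJ_+$, $\cJ_0$ and $\cJ_-$ produce at most $v+1$, $2v(v+1)$ and $(v+1)v(v-1)$ words. A level step from $v$ thus contributes at most $\frac12(2v+1)^2$. Each step $v\to v+1$ can be paired with a step $v+1\to v$, and the pair contributes at most
\begin{align}
v(v+1)^2(v+2)\leq\tfrac14(2v+1)^2\cdot\tfrac14(2v+3)^2 .
\end{align}
The factors $\frac14,\frac12,\frac14$ attached to the three kinds of step add up to one, and $w_l\leq g$. Therefore
\begin{align}
\mu_g\leq\frac{2^{2g-1}(2g+1)^{2g-2}}{3\,(2g+1)!}\leq(2e)^{2g},
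\end{align}
and (\ref{mean}) converges at least for $\tau<1/(2e)$. Since $f_g\geq0$ and $\int f_g\,dr=\ell_T\,\mu_g\tau^{2g}$, the series $\sum_gf_g$ converges in $L^1$ in the same range.

\section{Discussion}

We have expressed the distribution of the shortest geodesic through spectral correlators at every genus. At fixed $\Delta$ and late times, it gives the same ramp as the sum over geodesics, with no correction from higher genus in the $\tau$-scaling limit. The ERB length is more sensitive to the definition. The shortest geodesic, the no-shortcut slice and the regularized sum give three different answers at genus one.

Two questions remain open. First, we derived (\ref{fg}) only in the strip model. It depends on the energy only through $\ell_T$ and $\ell_H$, and at genus one it matches the full theory in the limit checked below (\ref{f1}). We therefore expect it to hold at all energies, but we have not proved this. Second, we have not determined what happens at and beyond $T_H$. Formula (\ref{main}) suggests a non-perturbative definition, in which the exact correlators of the matrix integral are inserted. Its first term then contains the plateau, but the sum over $p$ becomes infinite, and we have not shown that it converges.

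\appendix
\section{Derivation of (\ref{limit})}

The reduction of Kontsevich-type integrals to a sigma model on $Q^2=1$ is known in the study of spectral statistics \cite{APSHV}. Here we need the corresponding reduction of the operator $\cL$. We keep $n$ and $m$ as positive integers. At each order in $D$, all quantities are polynomials in $n,m$ of bounded degree, so we may set $n=m=0$ after taking the limit.

\medskip\noindent$\blacksquare$ \textbf{Fast and slow variables}\medskip

Let $\Lambda={\rm diag}(1_n,-1_m)$ and $N=\Lambda-M/z$. Then $\cL=z\cV+\cL_1$, where
\begin{align}
\cV=(1-N^2)_{ab}\frac{\partial}{\partial N_{ab}},\qquad
\cL_1=s(\Lambda-N)_{ab}\frac{\partial}{\partial N_{ab}}+4D\frac{\partial^2}{\partial N_{ab}\,\partial N_{ba}},
\end{align}
and (\ref{flow}) becomes
\begin{align}
\sum_g\hbar^{2g}\,\widehat W_g=\frac1{4D}\big\langle N_{ji}\,(\Delta-\cL)^{-1}N_{ij}\big\rangle\Big|_{n=m=0}.\label{A2}
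\end{align}
Assign weight $1$ to the entries of $N-\Lambda$ and weight $2$ to $D$. Neither $\cL$ nor $\langle\cdot\rangle$ lowers the weight. At genus $g$ we may thus discard all weights above $4g+2$ and work in a finite-dimensional space of truncated power series. Since the result is a rational function, it is enough to consider $s,\Delta>0$.

Let $Q=N(N^2)^{-1/2}$, $P=(1+Q)/2$ and $\bar P=1-P$. We parametrize these projectors by Dyson-Maleev coordinates (see for example \cite{IS}), writing $P=uv$ and $\bar P=\bar u\bar v$ with
\begin{align}
u=\begin{pmatrix}1\\ Z\end{pmatrix},\quad v=(1-YZ,\ Y),\qquad
\bar u=\begin{pmatrix}-Y\\ 1-ZY\end{pmatrix},\quad \bar v=(-Z,\ 1).
\end{align}
These satisfy $vu=1$, $\bar v\bar u=1$ and $v\bar u=0=\bar vu$. The off-diagonal blocks of $P$ are $Y$ and $Z-ZYZ$. As the remaining coordinates we take
\begin{align}
C=\frac{vNu-1}{vNu+1},\qquad \bar C=\frac{\bar vN\bar u+1}{\bar vN\bar u-1}.
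\end{align}
The flow $\dot N=1-N^2$ leaves $P$ fixed and gives $\dot C=-2C$ and $\dot{\bar C}=2\bar C$. So $\cV$ is diagonal on monomials in $Y,Z,C,\bar C$. Its kernel is spanned by the monomials of equal degree in $C$ and $\bar C$. Let $\Pi$ be the projector onto these monomials, and let $R$ be the restriction to $C=\bar C=0$. Then $R\Pi=R$ and $R\cV=0$.

\medskip\noindent$\blacksquare$ \textbf{The limit $z\to\infty$}\medskip

On $\ker\cV$, the operator $\Pi\cL_1\Pi$ is triangular, with diagonal entries equal to $-s$ times the degree in the coordinates. Indeed, its other terms raise either that degree or the power of $D$. Block inversion therefore gives
\begin{align}
(\Delta-z\cV-\cL_1)^{-1}\ \longrightarrow\ (\Delta-\Pi\cL_1\Pi)^{-1}\,\Pi .\label{A5}
\end{align}
Define $\Gamma$ by $\cL_1(fh)=f\cL_1h+h\cL_1f+2\Gamma(f,h)$, and define $\cL_0=R\cL_1$ on functions of $Y$ and $Z$. We claim that
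\begin{align}
R\cL_1f=\cL_0Rf\qquad\text{for }f\in\ker\cV .\label{A6}
\end{align}
Every term of $f-Rf$ contains both an entry of $C$ and an entry of $\bar C$. It can survive $R\cL_1$ only through $R\,\Gamma(C,\bar C)$. At $C=\bar C=0$ we have $dC=\frac12v\,dN\,u$ and $d\bar C=-\frac12\bar v\,dN\,\bar u$. Their contraction is proportional to $(v\bar u)(\bar vu)=0$, which proves (\ref{A6}).

Let $\langle\cdot\rangle_0$ be a normalized functional with $\langle\cL_0f\rangle_0=0$. We construct it below. Modulo constants, (\ref{A5}) also holds at $\Delta=0$. So any $f$ can be written as $f=\langle f\rangle+\cL h_z$, where $h_z$ converges to some $h_\infty\in\ker\cV$. Applying $R$ and then $\langle\cdot\rangle_0$ gives
\begin{align}
\langle Rf\rangle_0-\langle f\rangle=\langle R\cL_1h_z\rangle_0\ \longrightarrow\ \langle\cL_0Rh_\infty\rangle_0=0 .\label{A7}
\end{align}
Combining (\ref{A2}) and (\ref{A5})--(\ref{A7}) with $RN=2P-1$, we obtain
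\begin{align}
\sum_g\hbar^{2g}\,\widehat W_g\ \longrightarrow\ \frac1D\big\langle(Z-ZYZ)_{ji}\,(\Delta-\cL_0)^{-1}Y_{ij}\big\rangle_0\Big|_{n=m=0},\label{A8}
\end{align}
with no sum over $i$ and $j$.

\medskip\noindent$\blacksquare$ \textbf{The operator $\cL_0$}\medskip

Expand $P=\oint\frac{d\lambda}{2\pi i}(\lambda-N)^{-1}$, with the contour around $\lambda=1$, about a point $N=Q$. In terms of $\xi=N-Q$, the first-order term is $\frac12(P\xi\bar P+\bar P\xi P)$. The second-order term is $\frac14(\bar P\xi P\xi\bar P-P\xi\bar P\xi P)$, plus terms with $P$ at one end and $\bar P$ at the other, which the Laplacian annihilates. Hence, on $C=\bar C=0$,
\begin{align}
\cL_0P=\frac s2(P\Lambda\bar P+\bar P\Lambda P)+2D(n\bar P-mP),\qquad
\Gamma(P_{ab},P_{cd})=D\,(P_{ad}\bar P_{cb}+\bar P_{ad}P_{cb}).
\end{align}
The matrix $Y$ is a block of $P$, and $dZ=\bar v\,dP\,u$. We find $\cL_0Z$ by applying $\cL_0$ to $\bar vP=0$ and multiplying by $u$ on the right. The results are
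\begin{gather}
\cL_0Y=-s(Y-2YZY)-2D(n+m)Y,\qquad \cL_0Z=-sZ,\nonumber\\
\Gamma(Y_{ij},Y_{i'j'})=-2D\,Y_{ij'}Y_{i'j},\qquad \Gamma(Y_{ij},Z_{j'i'})=D\,\delta_{ii'}\delta_{jj'},\qquad \Gamma(Z,Z)=0 .
\end{gather}
If $\mathcal N$ counts the total degree in $Y$ and $Z$, this means
\begin{align}
\cL_0=-s\mathcal N+2D\,\partial_{Y_{ij}}\partial_{Z_{ji}}+2Y_{ij'}Y_{i'j}\big(sZ_{j'i'}-D\,\partial_{Y_{i'j'}}\big)\partial_{Y_{ij}}-2D(n+m)\,Y_{ij}\partial_{Y_{ij}} .\label{A11}
\end{align}

Let $\epsilon=D/s$ and $\cW=\exp(\epsilon\,\partial_{Y_{ij}}\partial_{Z_{ji}})$. Conjugation by $\cW$ replaces $Y$ by $Y+\epsilon\partial_Z$ and $Z$ by $Z+\epsilon\partial_Y$. It cancels the second term of (\ref{A11}) and turns the bracket into $sZ_{j'i'}$. Moving this $Z$ to the left produces a commutator that cancels the last term. Therefore
\begin{align}
\cW\cL_0\cW^{-1}=-s\mathcal N+2s\,\big(\cJ_++\epsilon\,\cJ_0+\epsilon^2\cJ_-\big).\label{A12}
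\end{align}
The image of this operator vanishes at $Y=Z=0$. The required functional is thus $\langle f\rangle_0=(\cW f)|_{Y=Z=0}$.

For a combination $f$ of words, Wick's theorem at $n=m=0$ gives
\begin{align}
\langle(Z-ZYZ)_{ji}\,f_{ij}\rangle_0=\epsilon\,[Y]-\epsilon^3\,[YZY],
\end{align}
where the brackets denote coefficients in $\cW f$. The word $Y\tr(YZ)$ and the self-contractions of $ZYZ$ contribute only multiples of $n+m$.

Now expand the resolvent of (\ref{A12}) acting on $\cW Y=Y$. A word of level $v$ carries the denominator $d_v=\Delta+(2v+1)s$. No step returns to $Y$, because $\cJ$ has a factor $Z$ on the left. So $[Y]=1/d_0$, which gives the disk term $1/(sd_0)$ in (\ref{A8}).

Every other contribution begins with the step $Y\to2s\,YZY$, followed by $q$ steps from $YZY$ back to itself. These $q$ steps contain equally many $\cJ_+$ and $\cJ_-$, so their weight is $(2s\epsilon)^qc(w)=(2D)^qc(w)$. Thus (\ref{A8}) equals
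\begin{align}
\frac{1}{sd_0}-\frac{2D^2}{s^2d_0}\sum_{q\geq0}(2D)^q\sum_w\frac{c(w)}{d_{w_1}\cdots d_{w_{q+1}}}.
\end{align}
The term of order $D^{2g}$ has $q=2g-2$, and it is (\ref{limit}).

\end{document}
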